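# Compact Binaries in Gas Can Hide Their Mass Bias from Every Test of Vacuum General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Injection studies have shown that a compact binary in dense gas can pass routine tests of vacuum General Relativity while its parameters are misestimated. Those studies concern particular sources, detectors and tests. Would a better test raise the alarm in time? We answer this question analytically for the inspiral. Let $B$ be the chirp-mass bias in standard deviations, and $Z$ the signal-to-noise ratio of the dephasing that vacuum templates cannot absorb. We prove that $B\ge R_*Z$, where $R_*$ is an explicit function of a spectral gap of the noise curve. It does not depend on the masses, the density, the loudness, or on which other post-Newtonian coefficients are fitted. For a uniform medium and any noise curve that does not decrease across the band, $R_*=6\sqrt{14}/11\approx2.04$, and this constant is sharp. Three LIGO-like model curves give $R_*=0.76$ to $1.04$. For long inspirals in non-decreasing noise it follows that: (i) shifts of the vacuum parameters remove at least 97% of the mismatch; (ii) no test can flag the gas at $3\sigma$ half of the time until the chirp mass is biased by more than $6\sigma$; and (iii) fitting the gas enlarges the chirp-mass error by at least $25/11$, while any omitted power-law effect still obeys the same inequality.

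## I. Introduction

Gravitational-wave (GW) catalogues are built with waveforms of binaries in vacuum. Surrounding gas changes an inspiral through dynamical friction and accretion [1, 2], and LIGO-Virgo data already limit its density [3]. A binary hastened by gas resembles a heavier one [4]. It therefore matters whether the gas is noticed before it spoils the mass measurement.

Roy and Vicente [5] showed that it need not be. Using the numerical relativity waveforms of Ref. [6], they found that a GW150914-like merger inside a star is recovered by a vacuum search. For a range of densities it also passes two routine tests of General Relativity (GR) while its parameters are biased. They found similar biases for a GW170817-like signal, and expected the conclusions to carry over to other long inspirals. Later studies found related biases for intermediate-mass binaries in gas [7] and for accelerated standard sirens [8], and showed that overlapping sources can mask such effects further [9].

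This is an instance of *stealth bias* [10, 11], whose geometry is well understood. The part of a perturbation tangent to the template family biases the parameters [12], and only the normal part can be detected [13]. Seymour, Golomb and Chen [14] recently used this picture to explain why tests at different post-Newtonian (PN) orders respond to the same deviation (see also Ref. [15]). In these works, the angles that decide between bias and detection are evaluated numerically for each source, noise curve and set of fitted parameters. To our knowledge, no bound that is uniform in these choices is known. Does the disguise depend on the examples chosen, or on the tests applied?

Here we prove such a bound for the inspiral, with a sharp constant for noise curves of bounded slope. We use it to show that: (i) vacuum templates absorb a guaranteed fraction of the dephasing; (ii) the bias limits the power of *every* test of vacuum GR; and (iii) environment templates have an unavoidable cost in precision and do not expose their own omissions. We also prove, for every noise curve, the ordering of parametrized tests observed in Ref. [5]. We set $G=c=1$ and use detector-frame masses.

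## II. How much of the gas dephasing looks like a change of mass?

In this section we reduce the competition between bias and detection to a single angle, and then bound that angle using the noise curve alone.

### A. Waveforms

We consider the dominant mode of a quasi-circular inspiral in the stationary phase approximation,

$$h(f)=\mathcal A f^{-7/6}e^{i\Psi(f)},\qquad f_{\rm low}\le f\le f_{\rm high}.$$

The noise is stationary and Gaussian, with a spectral density $S_n$ that is positive and finite in the band. Put $x=\ln(f/f_{\rm low})\in[0,L]$. For real functions define

$$(g,\tilde g)=\int_0^L g\,\tilde g\,w\,dx,\qquad w=\frac{4f|h|^2}{S_n}\propto\frac{f^{-4/3}}{S_n}. \tag{2.1}$$

This is the usual noise-weighted product of $igh$ and $i\tilde gh$. In particular, $\|1\|$ is the signal-to-noise ratio (SNR).

Write $e_c=(f/f_{\rm low})^{-c}=e^{-cx}$ for a phase term of PN order $(5-3c)/2$. The vacuum phase is

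$$\Psi=\psi_a e_a+\sum_{c\in C}\psi_c e_c,\qquad a=\frac53,\qquad \psi_a=\frac{3}{128}(\pi\mathcal M_c f_{\rm low})^{-5/3}, \tag{2.2}$$

where $\mathcal M_c$ is the chirp mass and $C$ is any finite set of exponents smaller than $a$. All these coefficients are fitted, as is $\mathcal A$.

Our reference example is the 1.5PN family of Ref. [16], with $C=\{1,\tfrac23,0,-1\}$. Its five coefficients are equivalent to $\mathcal M_c$, the symmetric mass ratio $\eta$, the spin-orbit parameter, and the phase and time of coalescence. Models that are not linear in their parameters are treated in Sec. IV C.

The gas multiplies $\dot f$ by a factor $1+\epsilon(f)$. In the model of Ref. [5], dynamical friction and Hoyle-Lyttleton accretion each add a constant to $\dot f$, so $\epsilon\propto\rho f^{-11/3}$ for density $\rho$. More generally, if $\rho\propto r^{-n}$ at orbital separation $r$,

$$\epsilon=\epsilon_0\,e_{b-a},\qquad b=\frac{16-2n}{3}. \tag{2.3}$$

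We assume $b>a$ and $0<\epsilon_0<1$. A uniform medium has $b=16/3$, which is $-5.5$PN order.

The amplitude is multiplied by $(1+\epsilon)^{-1/2}$. Since $\partial_f^2\Psi=2\pi/\dot f$, the phase correction at Newtonian order obeys

$$\partial_f^2\delta\Psi=-\frac{\epsilon}{1+\epsilon}\,\psi_a\,\partial_f^2e_a. \tag{2.4}$$

To first order in $\epsilon_0$, and up to shifts of time and phase,

$$\delta\Psi=-\beta e_b,\qquad \beta=\frac{a(a+1)}{b(b+1)}\,\epsilon_0\psi_a>0. \tag{2.5}$$

We use Eq. (2.5) throughout, except in Sec. IV C.

### B. Bias and Residual

Let $\mathcal N$ be the span of the $e_c$ with $c\in C$, and let $\perp$ denote the component orthogonal to $\mathcal N$. Let $\theta$ be the angle between $e_a^\perp$ and $e_b^\perp$.

Following Refs. [12, 13], we project $\delta\Psi$ onto the full vacuum space $\mathcal N+\mathbb Re_a$. This shifts $\psi_a$ by

$$\Delta\psi_a=-\beta\,\frac{(e_b^\perp,e_a^\perp)}{\|e_a^\perp\|^2}.$$

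The marginalized Fisher error on $\psi_a$ is $\sigma=1/\|e_a^\perp\|$. The normalized bias $B=|\Delta\psi_a|/\sigma$ and the norm $Z$ of the leftover phase are therefore

$$B=\beta\|e_b^\perp\|\,|\cos\theta|,\qquad Z=\beta\|e_b^\perp\|\sin\theta,\qquad \frac BZ=|\cot\theta|. \tag{2.6}$$

In the linear-signal approximation, $B$ is the chirp-mass bias in standard deviations. Appendix B shows that $\theta$ is acute, so the mass is overestimated, as found in Refs. [4, 5].

### C. A Bound from the Noise Curve

The difficulty is that $\theta$ depends on all the marginalized terms. We remove this dependence using the fact that $\mathcal N$ is closed under differentiation in $x$.

For real $m$, put $w_m=e^{-2mx}w$. Call a pair $(m,\gamma)$ with $\gamma>0$ *admissible* if

$$\int_0^L (g')^2\,w_m\,dx\ \ge\ \gamma^2\int_0^L g^2\,w_m\,dx\quad\text{for all smooth } g \text{ with }\int_0^L g\,w_m\,dx=0. \tag{2.7}$$

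Primes denote $d/dx$. The largest such $\gamma^2$ is the spectral gap of $w_m$. It depends only on $m$ and on the shape of $S_n$ in the band.

**Theorem.** *Let $a<b$ be any real numbers, and let $\mathcal N$ be spanned by any finite set of $e_c$ with $c\ne a,b$. If $(m,\gamma)$ is admissible and $m-\gamma<a<b<m+\gamma$, then*

$$\sin\theta\le\frac{\gamma\,(b-a)}{\gamma^2-(m-a)(m-b)}. \tag{2.8}$$

*Equivalently,*

$$\boxed{\ \frac BZ\ \ge\ R_*\equiv\frac{\sqrt{[\gamma^2-(m-a)^2]\,[\gamma^2-(m-b)^2]}}{\gamma\,(b-a)}\ } \tag{2.9}$$

*Proof.* We use a standard form of the Kantorovich inequality [17]. Suppose that $\phi\neq0$, $0<\lambda_-\le\lambda_+$ and

$$(\xi-\lambda_+\phi,\ \xi-\lambda_-\phi)\le0. \tag{2.10}$$

Expanding gives

$$(\lambda_++\lambda_-)(\phi,\xi)\ge\|\xi\|^2+\lambda_+\lambda_-\|\phi\|^2\ge2\sqrt{\lambda_+\lambda_-}\,\|\phi\|\,\|\xi\|.$$

Hence $\xi\ne0$, the angle between $\phi$ and $\xi$ is acute, and

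$$\sin\angle(\phi,\xi)\le\frac{\lambda_+-\lambda_-}{\lambda_++\lambda_-}. \tag{2.11}$$

Take $\phi=e_a^\perp$. Its distance from $\mathcal N+\mathbb Re_b$ is $\|\phi\|\sin\theta$. Thus $\sin\theta\le\sin\angle(\phi,\xi)$ for every nonzero $\xi$ in that space. We construct a suitable $\xi$ by solving a first-order equation, a device also used in von Golitschek's proof of Müntz's theorem [18].

Let $D=-d/dx$, so that $De_c=ce_c$. The operator $D-b$ is invertible on $\mathcal N+\mathbb Re_a$, so $(D-b)y_0=\phi$ has a solution there. Since $(e_b,e_m)>0$, we can add a multiple of $e_b$ to $y_0$ and obtain $y$ with

$$(D-b)y=\phi,\qquad (y,e_m)=0.$$

Applying Eq. (2.7) to $g=y/e_m$ gives

$$\|(D-m)y\|\ge\gamma\|y\|. \tag{2.12}$$

Now set $\xi=(D-a)y$. The operator $D-a$ removes the $e_a$ term, so $\xi\in\mathcal N+\mathbb Re_b$. Define

$$\lambda_\pm=\frac{m\pm\gamma-a}{m\pm\gamma-b},$$

which satisfy $0<\lambda_-<1<\lambda_+$. Direct substitution gives $\xi-\lambda_\pm\phi=(1-\lambda_\pm)(D-m\mp\gamma)y$. Therefore

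$$(\xi-\lambda_+\phi,\ \xi-\lambda_-\phi)=(1-\lambda_+)(1-\lambda_-)\left[\|(D-m)y\|^2-\gamma^2\|y\|^2\right]\le0.$$

With these $\lambda_\pm$, Eq. (2.11) is Eq. (2.8). Equation (2.9) follows from Eq. (2.6). ∎

The proof is unchanged if $\mathcal N$ also contains logarithmic PN terms $xe_c$ alongside the corresponding $e_c$.

### D. Explicit Constants

*Noise of bounded slope.* Suppose that $f^pS_n$ is non-decreasing, so the noise never falls faster than $f^{-p}$ in the band. Put $s=4/3-p$. Appendix A shows that $\gamma=m+s/2$ is admissible for all large $m$. If $2a+s>0$, letting $m\to\infty$ in the theorem gives

$$\sin\theta\le\frac{b-a}{a+b+s},\qquad R_*=\frac{\sqrt{(2a+s)(2b+s)}}{b-a}. \tag{2.13}$$

For the chirp mass and a uniform medium, this reads

$$\frac BZ\ge\frac{\sqrt{(14-3p)(36-3p)}}{11},\qquad p<\frac{14}{3}. \tag{2.14}$$

At $p=0$ the constant is $6\sqrt{14}/11$. This case includes the sky-averaged LISA curve [19] above about 10 mHz.

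*Sharpness.* The constant in Eq. (2.13) cannot be raised, whatever $\mathcal N$ is. To see this, take $S_n\propto f^{-p}$, normalize $w=e^{-sx}$, and let $L\to\infty$.

Every nonzero combination of terms with $2c+s\le0$ has a norm that increases to infinity. By compactness, this growth is uniform over coefficient vectors of unit length. Normalized combinations therefore tend to zero locally uniformly and become orthogonal to every fixed square-integrable function. These terms drop out of the projection.

The remaining terms have $(e_c,e_{c'})\to1/(c+c'+s)$. Cauchy's determinant formula then gives, for $c,c'\in\{a,b\}$,

$$(e_c^\perp,e_{c'}^\perp)\to\frac{\Pi(c)\,\Pi(c')}{c+c'+s},\qquad \Pi(c)=\prod_{c_i\in C,\ 2c_i+s>0}\frac{c-c_i}{c+c_i+s}. \tag{2.15}$$

The factors $\Pi$ cancel in $|\cos\theta|$, and Eq. (2.13) becomes an equality.

The threshold $p=14/3$ is also sharp. For $14/3\le p<12$, the gas term $e_{16/3}$ is square-integrable and no vacuum term is. The same argument then gives $B/Z\to0$, so some condition on the noise is necessary.

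*Ground-based noise.* A steep rise over a limited frequency range does not defeat the theorem. Consider

$$S_n\propto\left[1+k\,(f_{\rm low}/f)^4\right]^\nu Q(f), \tag{2.16}$$

where $\ln Q$ is any smooth, non-decreasing, convex function of $\ln f$. An example is a shot-noise factor $1+f^2/f_0^2$.

The choice $(\nu,k)=(2,5)$ describes an $f^{-8}$ wall with a knee at 39 Hz and the 26 Hz cutoff of Ref. [5]. The choices $(1,19)$ and $(1,60)$ describe an $f^{-4}$ wall with a knee at 42 Hz and cutoffs of 20 and 15 Hz. These curves imitate the shape of LIGO noise but are not fits to measured spectra. Appendix A bounds their gaps, and Table I collects the results.

**Table I.** Guaranteed ratio $R_*$ of chirp-mass bias to residual SNR, rounded down. Each entry holds for any $f_{\rm high}$ and any set of marginalized power laws. The bounds in the first three rows are sharp.

| Noise curve | Uniform ($b=16/3$) | $\rho\propto r^{-3/2}$ ($b=13/3$) | $\rho\propto r^{-3}$ ($b=10/3$) |
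|---|---|---|---|
| $S_n/f^2$ non-decreasing | 2.63 | 3.35 | 4.89 |
| $S_n$ non-decreasing | 2.04 | 2.56 | 3.66 |
| $f^4S_n$ non-decreasing | 0.62 | 0.75 | 0.97 |
| Eq. (2.16), $(\nu,k)=(2,5)$ | 1.04 | 1.36 | 1.99 |
| Eq. (2.16), $(\nu,k)=(1,19)$ | 0.97 | 1.28 | 1.89 |
| Eq. (2.16), $(\nu,k)=(1,60)$ | 0.76 | 1.00 | 1.45 |

*Several drag mechanisms.* Let $\delta\Psi=-\sum_j\beta_je_{b_j}$ with $\beta_j>0$ and $a<b_j\le b$. The ratio $\lambda_+/\lambda_-$ increases with $b$, and each angle is acute by Appendix B. Every $e_{b_j}^\perp$ thus lies in the circular cone of half-angle $\operatorname{arccot}R_*$ about $e_a^\perp$. This cone is convex, so $B\ge R_*Z$ holds for the sum as well.

## III. Does a vacuum search recover the signal?

We now show that the signal lies close to a specific vacuum waveform, which we call its *twin*. The twin's phase is $\Psi$ plus the projection of $\delta\Psi$ onto the vacuum space. Its amplitude is that of $h$ multiplied by $\bar g=1-\epsilon_0/4$.

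We assume that the twin lies in the allowed parameter range. For the reference family this holds at small $\epsilon_0$ when the spins are not extremal. Equal masses are included, because the shift lowers $\eta$ (Appendix B).

Let $\zeta$ be the leftover phase, so that $\|\zeta\|=Z$, and let $g=(1+\epsilon)^{-1/2}\in[1-\epsilon_0/2,1]$. At each frequency,

$$|ge^{i\zeta}-\bar g|^2=(g-\bar g)^2+2g\bar g(1-\cos\zeta)\le\frac{\epsilon_0^2}{16}+\zeta^2.$$

The noise-weighted distance $d$ between the signal and its twin therefore satisfies

$$d^2\le Z^2+\frac{\epsilon_0^2\,{\rm SNR}^2}{16}. \tag{3.1}$$

This step does not require a small dephasing. The squared norm of the signal is at least ${\rm SNR}^2/(1+\epsilon_0)$. The fitting factor against the continuous vacuum family thus obeys

$$1-\mathcal{FF}^2\le(1+\epsilon_0)\left[\frac{Z^2}{{\rm SNR}^2}+\frac{\epsilon_0^2}{16}\right]. \tag{3.2}$$

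To bound $Z$, let $Z_0$ be the residual when only time and phase are fitted, and free the other coefficients one at a time. Each step multiplies the residual by the sine of an angle. The theorem applies at each step, because it allows any $\mathcal N$. For noise of bounded slope,

$$Z\le Z_0\prod_c\frac{b-c}{b+c+s}, \tag{3.3}$$

where the product runs over the freed exponents with $2c+s>0$.

For the reference family, a uniform medium and non-decreasing noise,

$$\frac Z{Z_0}\le\frac{11}{25}\cdot\frac{13}{23}\cdot\frac{14}{22}=\frac{91}{575}<0.159. \tag{3.4}$$

At leading order the phase mismatch is proportional to $Z^2$, so the masses and spins remove more than 97% of it. For $\epsilon_0\le0.04$, an rms dephasing $Z_0/{\rm SNR}$ as large as 1.5 rad still gives $\mathcal{FF}\ge0.97$, provided the bank extends to the twin.

The amplitude term in Eq. (3.1) is unimportant for long inspirals. In a fixed band, the ratio of $\epsilon_0{\rm SNR}/4$ to $Z$ is proportional to $1/\psi_a$ and independent of density and loudness. For flat broad-band noise, Eqs. (2.5) and (2.15) give about $45/\psi_a$. This is $0.002$ for a GW170817-like signal from 15 Hz. For a GW150914-like signal from 26 Hz it is of order one, and the term must be kept.

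## IV. Can any test flag the gas before it biases the masses?

The twin is a vacuum signal with the wrong chirp mass. A valid test must usually accept it, and so cannot reliably reject anything close to it. In this section we make that statement quantitative, compare it with the routine tests, and extend it to general vacuum models.

### A. Arbitrary Tests

Let $\Phi$ be the standard normal distribution function. By a $z\sigma$ test we mean any rule, applied to the data in the band, that flags each vacuum signal with probability at most $\Phi(-z)$. It may use residuals, Bayes factors or the exact gas waveform.

For two signals at distance $d$ in Gaussian noise, the log-likelihood ratio is normal with variance $d^2$ and mean $\pm d^2/2$. By the Neyman-Pearson lemma, a rule that flags one with probability at most $\Phi(-z)$ flags the other with probability at most $\Phi(d-z)$. Combining this with Eqs. (2.9) and (3.1), every $z\sigma$ test obeys

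$$P(\text{flag})\le\Phi\!\left(\sqrt{\frac{B^2}{R_*^2}+\frac{\epsilon_0^2\,{\rm SNR}^2}{16}}-z\right). \tag{4.1}$$

Within the waveform model of Sec. II A, this holds at any SNR.

Consider a long inspiral in a uniform medium. For a $3\sigma$ test to succeed half of the time, we need $B\ge3R_*$. The bias must then exceed $6.1\sigma$ in non-decreasing noise. For the three model curves it must exceed $3.1\sigma$, $2.9\sigma$ and $2.2\sigma$. In each case the true chirp mass has typically left the 90% interval by then.

As an example, take non-decreasing noise and the density at which $Z=2$, so that $B\ge4.08$. Any $3\sigma$ test flags the event with probability below $0.16$. In the linear-signal approximation, the 90% interval contains the true chirp mass with probability at most $\Phi(1.645-4.08)<0.01$. With probability above 83%, the event passes the test and the interval misses the truth.

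### B. Parametrized Tests

A parametrized test adds one term $e_c$ that is not already fitted. In the linear-signal approximation its expected significance is $Z_c=r(c,b)\,Z$ [14]. Here $r(c,b)$ is the absolute cosine between $e_c$ and $e_b$ after all vacuum terms are projected out.

Applying the theorem with $e_a$ included in $\mathcal N$ gives, for noise of bounded slope and $-s/2<c<b$,

$$\frac{Z_c}{Z}\ge\frac{\sqrt{(2c+s)(2b+s)}}{b+c+s}. \tag{4.2}$$

For a uniform medium, the $-1$PN test ($c=7/3$) thus collects at least 94% of the available significance in non-decreasing noise. For the three model curves, Eq. (2.8) gives at least 77%. This routine test is already close to optimal.

Reference [5] observed that the significance falls steadily as the tested PN order rises. Appendix B proves that, for *every* noise curve and any unfitted exponents $c'<c<b$,

$$Z_{c'}<r(c',c)\,Z_c<Z_c. \tag{4.3}$$

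For templates of the form (2.2), the ordering is therefore exact.

### C. General Vacuum Models

In accurate waveforms the higher PN coefficients are tied to the masses and spins. A bound survives for the joint bias. Here we use the linear-signal approximation and the unexpanded phase (2.4).

Let the vacuum phase be any smooth function of $Mf$, apart from shifts of time and phase, where $M$ is the total mass. Let the templates be any smooth family through $h$ in which the distance, time, phase and $M$ can vary. Other parameters, such as spins or tides, are arbitrary.

Let $Z_{\rm full}$ be the residual SNR. Let $B_{\rm full}$ be the Fisher norm of the bias after marginalizing over distance, time and phase. It equals the largest bias, in standard deviations, of any linear combination of the remaining parameters.

Take $\mathcal N=\operatorname{span}\{1,f\}$. Rescaling $M$ moves the phase along $u=-f\partial_f\Psi$. Let $\vartheta$ be the angle between $u^\perp$ and $-\delta\Psi^\perp$. If $M$ is the only intrinsic parameter fitted, the bias is $\|\delta\Psi^\perp\||\cos\vartheta|$ and the phase residual is $\|\delta\Psi^\perp\|\sin\vartheta$. The amplitude residual is at most $\epsilon_0{\rm SNR}/4$. Enlarging the tangent space can only raise the joint bias and lower the residual. Hence

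$$Z_{\rm full}^2\le B_{\rm full}^2\tan^2\vartheta+\frac{\epsilon_0^2\,{\rm SNR}^2}{16}. \tag{4.4}$$

Suppose that $U=\partial_f^2u/(a\psi_a\partial_f^2e_a)$ lies between positive constants $U_-$ and $U_+$ in the band. Appendix C shows that

$$\vartheta\le\operatorname{arccot}R_*+\arcsin\frac{U_+-U_-}{U_++U_-}+\arcsin\frac{\epsilon_0}{2+\epsilon_0}. \tag{4.5}$$

It also shows that the middle term is below $3.18^\circ$ for equal-mass, non-spinning black holes at 3.5PN order, up to the innermost stable circular orbit.

For such a binary in a uniform medium, with non-decreasing noise and $\epsilon_0\le0.01$, we obtain $\vartheta<29.6^\circ$. Apart from the amplitude term, $B_{\rm full}\ge1.76\,Z_{\rm full}$, however elaborate the template family is.

## V. Do environment templates remove the problem?

Reference [5] showed that a phenomenological gas term can remove the bias. The theorem gives the minimum cost of this remedy.

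Fitting the correct $e_b$ reduces $\|e_a^\perp\|$ by the factor $\sin\theta$. The chirp-mass error grows by

$$\frac{\sigma_{\rm env}}{\sigma}=\frac1{\sin\theta}\ge\sqrt{1+R_*^2}. \tag{5.1}$$

For a uniform medium and noise of bounded slope, the right-hand side is $(25-3p)/11$, and it is sharp. At $p=0$, recovering the vacuum precision requires a source at least 2.27 times louder.

The true exponent may also differ from the assumed one, for instance because the gas is stratified. Suppose that the template includes any finite number of environmental power laws, none with the true exponent $b$. These terms simply enlarge $\mathcal N$. They reduce $Z$, but the remaining bias and residual still satisfy $B\ge R_*Z$ with the same constant. A richer template raises the density at which its omission matters, but the lower bound on the bias at detection is unchanged.

## VI. Discussion and Conclusions

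We have shown that the disguise found in Ref. [5] follows, for inspirals, from the power-law form of the phase and one property of the noise curve. The resulting bound does not depend on the masses, density or loudness, or on the number of fitted PN terms. It limits every test of vacuum GR, and it is sharp for noise of bounded slope.

The theorem is not specific to gas. The $b=13/3$ column of Table I also applies to the leading dephasing from line-of-sight acceleration [8]. Any other power-law correction is covered when its exponent satisfies the hypothesis of the theorem.

Our results have definite limits. They concern the dominant mode of a quasi-circular inspiral, so they do not replace numerical studies of signals dominated by the merger. The errors are Fisher errors with flat priors, and informative spin priors can change them. For general vacuum models we bound the joint bias, not that of the chirp mass alone. Finally, narrow instrumental lines lower the spectral gap, and the ground-based entries of Table I refer to smooth curves.

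Within these limits, a passed test of GR cannot certify that the quoted chirp mass is accurate. Analyses of binaries that may have formed in gas should marginalize over the environment even when they find no evidence for it.

## Data Availability

No data or simulations were used. All numbers are evaluations of the formulas in the text.

## Appendix A: Spectral Gaps

*Bounded slope.* If $f^pS_n$ is non-decreasing and $\gamma=m+s/2>0$, then $w_m=\omega e^{-2\gamma x}$ with $\omega$ positive and non-increasing. Let $y=g-g(0)$. The function $y^2e^{-2\gamma x}$ is non-negative and vanishes at $x=0$. Integration by parts gives $\int(y^2e^{-2\gamma x})'\,\omega\,dx\ge0$, that is,

$$\int yy'\,w_m\,dx\ge\gamma\int y^2w_m\,dx.$$

The Cauchy-Schwarz inequality yields Hardy's inequality $\int(y')^2w_m\,dx\ge\gamma^2\int y^2w_m\,dx$. If $g$ has zero mean, then $\int y^2w_m\,dx\ge\int g^2w_m\,dx$. This proves Eq. (2.7).

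*A pointwise criterion.* Write $w_m=e^{-V}$ with $V$ smooth, and define $Hq=-q''+V'q'+V''q$. Suppose that some $q\in C^2[0,L]$, positive on $(0,L)$, satisfies $Hq\ge\gamma^2q$. Then $(m,\gamma)$ is admissible. This criterion is due to Chen and Wang [20], and we include a short proof.

The gap is the first nonzero eigenvalue $\lambda$ of $-(w_my')'=\lambda w_my$ with $y'(0)=y'(L)=0$. Its eigenfunction changes sign exactly once, so $g=y'$ can be taken positive on $(0,L)$. Differentiating the equation gives $Hg=\lambda g$. Green's identity then gives

$$\int g\,(\lambda q-Hq)\,w_m\,dx=w_m(0)g'(0)q(0)-w_m(L)g'(L)q(L)\ge0,$$

since $g'(0)\ge0\ge g'(L)$. Hence $\lambda\ge\gamma^2$.

*The model curves.* Take $q=e^{4x}-1$. The factor $Q$ in Eq. (2.16) only increases $V'$ and $V''$, and $q,q'\ge0$, so it suffices to treat $Q=1$. Define the local slope and two constants by

$$P=-\frac{d\ln S_n}{dx}=\frac{4\nu k}{e^{4x}+k},\qquad P_0=\frac{4\nu k}{1+k},\qquad N=2m-\frac83.$$

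Then $V'=N+4-P$ and $V''=4P-P^2/\nu$. Also $1/q=P/[(1+k)t]$, where $t=P_0-P$. Substituting,

$$\frac{Hq}{q}=4N+P\left[\frac{4(N-P_0)}{(1+k)\,t}+\frac t\nu-4\,\frac{k-1}{k+1}\right].$$

For $N\ge P_0$, apply the arithmetic-geometric mean inequality to the first two terms in the bracket and use $0<P\le P_0$. An admissible value is

$$\gamma^2=4N-4P_0\max\left\{0,\ \frac{k-1}{k+1}-\sqrt{\frac{N-P_0}{\nu(1+k)}}\right\}. \tag{A1}$$

Table I uses the following values, rounded down:

- For $(\nu,k)=(2,5)$: $m=20/3$ and $\gamma^2=40.28$.
- For $(\nu,k)=(1,19)$: $m=6$ and $\gamma^2=31.64$.
- For $(\nu,k)=(1,60)$: $m=6$ and $\gamma^2=26.79$.

## Appendix B: Signs of the Biases and Ordering of the Tests

We use the classical total positivity of the exponential kernel [21]. By Rolle's theorem, a nonzero sum of $j$ real exponentials has at most $j-1$ zeros. Thus $\det[e^{-c_ix_l}]$ has a fixed nonzero sign for increasing $c_i$ and $x_l$. The Andréief identity,

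$$\det[(e_{c_i},e_{c'_l})]=\int_{x_1<\dots<x_j}\det[e^{-c_ix_l}]\,\det[e^{-c'_ix_l}]\prod_l w(x_l)\,dx_l,$$

shows that the left-hand side is positive when both lists of exponents are increasing.

Fix a set $F$ of projected exponents. For exponents outside $F$, write $K(c,c')=(e_c^\perp,e_{c'}^\perp)$ and $\tau(c)=\operatorname{sgn}\prod_{c_i\in F}(c-c_i)$. By Schur's formula, each minor of $K$ is a determinant of the above type, with $F$ appended to both lists, divided by the Gram determinant of $F$. Sorting the lists shows two things:

1. $K(c,c')$ has the sign $\tau(c)\tau(c')$.
2. Every $2\times2$ minor of $|K|$ with increasing rows and columns is positive.

With $F=C$, the first property gives $K(a,b)>0$. Hence $\Delta\psi_a<0$ and the chirp mass is overestimated.

Next consider the 1PN coefficient $\psi_1$ of the reference family, and let $F$ contain the other four exponents. Exactly one of them exceeds $1$, so $K(1,b)<0$ and $\Delta\psi_1>0$. Now

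$$\psi_1\propto\mathcal M_c^{-1}\eta^{-2/5}\left(\frac{743}{336}+\frac{11}{4}\eta\right)$$

decreases with both $\mathcal M_c$ and $\eta\in(0,1/4]$. Since $\mathcal M_c$ and $\psi_1$ both increase, $\eta$ decreases.

Finally, let $F$ contain all vacuum exponents and take $c'<c<b$. The second property, with rows $(c',c)$ and columns $(c,b)$, gives

$$|K(c',b)|\,K(c,c)<|K(c',c)|\,|K(c,b)|.$$

After normalization this is $r(c',b)<r(c',c)\,r(c,b)$, which proves Eq. (4.3).

## Appendix C: Departures from Pure Power Laws

Here $\perp$ removes $\operatorname{span}\{1,f\}$. We first recall a classical Chebyshev-type inequality: if $g_1$ and $g_2$ are convex in $f$, then $(g_1^\perp,g_2^\perp)\ge0$.

To prove it, note that a nonzero $g_1^\perp$ is convex and orthogonal to all affine functions. It must change sign twice, so it is negative on an interval $(f_1,f_2)$ and positive outside. Subtracting from $g_2$ its chord through $f_1$ and $f_2$ leaves a function with the same sign pattern, allowing zeros. The subtraction does not change its product with $g_1^\perp$, which is therefore non-negative.

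Now suppose that $\lambda_-\partial_f^2\phi\le\partial_f^2\xi\le\lambda_+\partial_f^2\phi$. Then $\xi-\lambda_-\phi$ and $\lambda_+\phi-\xi$ are convex, so Eqs. (2.10) and (2.11) hold for $\phi^\perp$ and $\xi^\perp$. We apply this twice:

- To $\phi=a\psi_ae_a$ and $\xi=u$, with $\lambda_\pm=U_\pm$.
- To $\phi=\beta e_b$ and $\xi=-\delta\Psi$, with $\lambda_-=1/(1+\epsilon_0)$ and $\lambda_+=1$, by Eq. (2.4).

The theorem and the triangle inequality for angles then give Eq. (4.5).

It remains to bound $U$. With $v=(\pi Mf)^{1/3}$, the 3.5PN phase is $\Psi=\frac{3}{128\eta}\sum_j\varphi_jv^{j-5}$ [22]. For $\eta=1/4$ and zero spins, $\varphi_0=1$, $\varphi_1=0$ and

$$\varphi_2=6.442,\quad\varphi_3=-16\pi,\quad\varphi_4=46.25,\quad\varphi_6=-652.1-326.1\ln4v,\quad\varphi_7=1130.9.$$

We have $f^2\partial_f^2u=D^2(D+1)\Psi$. This operator multiplies $e_c$ by $c^2(c+1)$ and annihilates the 2.5PN term, including its logarithm. It maps $v\ln4v$ to $\frac2{27}v\ln4v+\frac19v$. Hence

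$$U=1+1.739v^2-5.027v^3+v^4J,\qquad J=0.925-(11.41+3.261\ln4v)v^2+22.62v^3.$$

On $0<v\le6^{-1/2}$, the cubic part of $U$ lies in $[0.947,1.031]$. Since $\ln4v<0.491$ there,

$$J\ge0.925-13.02v^2+22.62v^3>0.28.$$

Since $22.62v<11.41$ and $-v^2\ln4v\le1/(32e)$, we also have $J<0.97$. Thus $0\le v^4J\le0.027$, and

$$0.947\le U\le1.058,\qquad \arcsin\frac{0.111}{2.005}<3.18^\circ.$$

## References

[1] E. Barausse, V. Cardoso and P. Pani, Phys. Rev. D **89**, 104059 (2014).

[2] V. Cardoso and A. Maselli, Astron. Astrophys. **644**, A147 (2020).

[3] G. Caneva Santoro *et al.*, Phys. Rev. Lett. **132**, 251401 (2024).

[4] X. Chen, Z.-Y. Xuan and P. Peng, Astrophys. J. **896**, 171 (2020).

[5] S. Roy and R. Vicente, Phys. Rev. D **111**, 084037 (2025), arXiv:2410.16388.

[6] J. M. Fedrow *et al.*, Phys. Rev. Lett. **119**, 171103 (2017).

[7] *Gas dynamical friction imprints and spin-precession biases in LISA intermediate-mass black hole binaries in AGN disks*, arXiv:2612.50361.

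[8] I. Liodis, R. Vicente, S. Roy and S. Nissanke, arXiv:2609.24476.

[9] F. Duque and J. Gair, arXiv:2610.27069.

[10] M. Vallisneri and N. Yunes, Phys. Rev. D **87**, 102002 (2013).

[11] S. Vitale and W. Del Pozzo, Phys. Rev. D **89**, 022002 (2014).

[12] C. Cutler and M. Vallisneri, Phys. Rev. D **76**, 104018 (2007).

[13] M. Vallisneri, Phys. Rev. D **86**, 082001 (2012).

[14] B. C. Seymour, J. Golomb and Y. Chen, arXiv:2602.17524.

[15] L. Heisenberg and S. Hemmatyar, arXiv:2609.31993.

[16] C. Cutler and É. E. Flanagan, Phys. Rev. D **49**, 2658 (1994).

[17] W. Greub and W. Rheinboldt, Proc. Amer. Math. Soc. **10**, 407 (1959).

[18] M. von Golitschek, J. Approx. Theory **39**, 394 (1983).

[19] T. Robson, N. J. Cornish and C. Liu, Class. Quantum Grav. **36**, 105011 (2019).

[20] M.-F. Chen and F.-Y. Wang, Trans. Amer. Math. Soc. **349**, 1239 (1997).

[21] S. Karlin, *Total Positivity*, Vol. I (Stanford University Press, 1968).

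[22] A. Buonanno, B. R. Iyer, E. Ochsner, Y. Pan and B. S. Sathyaprakash, Phys. Rev. D **80**, 084043 (2009).
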